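\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Power of Four Rounds in\\ Substitution-Permutation Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a substitution-permutation network on $k$ words of $b$ bits. Each round sends every word through its own random S-box and then multiplies the state by a fixed invertible matrix $M$. We ask how many rounds it takes before any $t$ inputs are mapped as by a random permutation, up to statistical error $2^{-\Omega(kb)}$.

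Liu et al.~[CRYPTO'23] proved that $O(\min\{k,\log t\})$ rounds are enough when $M$ is an MDS matrix and $t$ is somewhat below the birthday bound $2^{b/2}$.

We show that for almost every $M$ a constant number of rounds is enough, for all $t\le 2^{(1-\varepsilon)b}$. Four rounds suffice once $k\ge 48/\varepsilon$. In general, $r\ge 4$ rounds give error $t\cdot O(t/2^b)^{\Omega(kr)}$, and a similar bound holds against adaptive adversaries who may also query the S-boxes. The MDS property alone does not give a constant number of rounds. We prove that $O(\log\log k)$ rounds suffice for every MDS matrix, and that some MDS matrices need $\Omega(\log\log k/\log\log\log k)$.

A round of the network is a simple tabulation function, and the obstacle to a fast analysis is that the inputs may be dependent. We handle this as Aamand, Knudsen and Thorup~[ICALP'18] did for cuckoo hashing. We pay in probability only for an independent part of a bad configuration, and we show that dependence of the rest forces a structure that can be excluded separately.
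\end{abstract}

\section{Introduction}
Suppose that we want a random-looking permutation of long strings, but can only afford random permutations of short words. The standard answer, used in most modern block ciphers, is the \textbf{substitution-permutation network}. Let $\F$ be the field with $N=2^b$ elements, let $k\ge2$, and fix an invertible matrix $M\in\F^{k\times k}$. A \textbf{text} is a vector of $k$ words from $\F$. Round $\rho$ is the map
\[
x\mapsto M\cdot\big(S_{\rho,1}(x_1+\kappa_{\rho,1}),\dots,S_{\rho,k}(x_k+\kappa_{\rho,k})\big).
\]
The \textbf{S-boxes} $S_{\rho,i}$ are independent uniformly random permutations of $\F$, and the \textbf{round keys} $\kappa_\rho\in\F^k$ are independent and uniform. The $r$-round network applies rounds $1,\dots,r$ and then adds a last key $\kappa_{r+1}$. The usual design rule is that $M$ should be \textbf{MDS}, meaning that all its square submatrices are invertible.

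Let $\Delta(t,r)$ be the largest total variation distance, over all $t$ distinct texts, between their images and a uniformly random tuple of $t$ distinct texts. A small $\Delta(t,r)$ says that the network is almost $t$-wise independent. This rules out every attack based on $t$ chosen texts, so we would like it to be exponentially small in the block length $kb$ after as few rounds as possible.

Baign\`eres and Vaudenay~\cite{BV} studied pairs of texts for the AES structure with random S-boxes. Miles and Viola~\cite{MV} proved a bound of the form $\mathrm{poly}(k,r,t)/2^b$, which is exponentially small only in the word length. Liu, Tessaro and Vaikuntanathan~\cite{LTV} proposed $t$-wise independence as a goal for concrete ciphers. The strongest result we know of for the network above is by Liu, Pelecanos, Tessaro and Vaikuntanathan~\cite{LPTV}. For every MDS matrix and $t$ almost as large as $2^{b/2}$, they obtain error $2^{-\Omega(kb)}$ after\footnote{Logarithms are to base 2. We count layers of S-boxes; other conventions differ from ours by one round.} $O(\min\{k,\log t\})$ rounds.

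Their work leaves open whether a constant number of rounds is enough, and whether such an error can be had beyond the birthday bound $2^{b/2}$. In this paper we answer both questions.

\subsection{Simple tabulation hashing}
A simple tabulation function~\cite{Zob,PT} looks up each character of its input in a separate random table and returns the XOR of the results. A round has this form: the $i$th table maps a word $v$ to $S_{\rho,i}(v+\kappa_{\rho,i})$ times the $i$th column of $M$. We therefore borrow the terminology of tabulation, and call the pairs $(i,x_i)$ the \textbf{position characters} of $x$.

Rounds inherit the weakness of simple tabulation. If every position character of $x$ also occurs in some other text, then the images of the other texts determine the image of $x$. In a product set $A_1\times\dots\times A_k$ with all $|A_i|\geq 2$ this happens to every text. The task is to show that such dependencies disappear quickly, except with probability $2^{-\Omega(kb)}$.

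\subsection{Main results}
Our first result shows that four rounds have an effect proportional to the number of S-boxes in them.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $k\ge2$ and $b$, all but a fraction $N^{-k/48}$ of the invertible matrices $M$ satisfy
\[
\Delta(t,r)\le t\,(Ct/N)^{\frac k{12}\lfloor r/4\rfloor}\qquad\text{for all $t$ and $r$.}
\]
\end{theorem}

Suppose that $t\le N^{1-\varepsilon}$ and that $N^{\varepsilon/2}\ge C$. Then four rounds give error $2^{-\varepsilon kb/48}$ when $k\ge48/\varepsilon$, and $O(1/\varepsilon)$ rounds give error $2^{-kb}$ for every $k$. The bound holds under a concrete rank condition on $M$ (Definition~\ref{robust}), which an explicit Vandermonde matrix satisfies when $b>k^3$.

Neither the range of $t$ nor the exponent can be improved much. The round keys can be absorbed into the S-boxes, so there are at most $N^{krN}$ different networks, and hence $\Delta(t,r)\ge1/2$ when $2rN\le t\le N^k/2$. Moreover,\footnote{The probability that two given texts have two given images is a multiple of $(N(N-1))^{-kr}$. It cannot equal $1/(N^k(N^k-1))$, because by Zsigmondy's theorem~\cite{Zs} some prime divides $N^k-1$ but not $N-1$.} $\Delta(2,r)\ge N^{-2k(r+1)}$ for every $M$ when $N\ge4$.

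The S-boxes need not be secret. Consider a computationally unbounded adversary who makes $t$ queries to a permutation of $\F^k$ and $q$ queries to each S-box. The queries are adaptive and may go in either direction. The adversary must decide whether the permutation is the network or is uniformly random and independent of the S-boxes.

\begin{theorem}\label{public}
For all but a fraction $N^{-k/48}$ of the invertible matrices $M$, every such adversary has advantage at most $2t\,(C(t+q)/N)^{\frac k{12}\lfloor r/8\rfloor}$, with $C$ as in Theorem~\ref{main}.
\end{theorem}

Next we consider the hypothesis of~\cite{LPTV}, where $M$ is only known to be MDS. We improve their number of rounds and extend their range of $t$.

\begin{theorem}\label{mds}
There are absolute constants $c,C'>0$ and a number $R=O(1+\log\log k)$ such that every MDS matrix satisfies $\Delta(t,r)\le t\,(C't/N)^{ck\lfloor r/R\rfloor}$ for all $t$ and $r$.
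\end{theorem}

The dependence on $k$ cannot be removed.

\begin{theorem}\label{lower}
For every $r\ge2$ there is a $k$ with $\log\log k=O(r\log r)$ such that, for every $b\ge3k$, some MDS matrix has $\Delta(k,r)\ge 2^{-kb/2^r}$.
\end{theorem}

Thus, for infinitely many $k$, the worst MDS matrix needs $\Omega(\log\log k/\log\log\log k)$ rounds to reach error $2^{-\Omega(kb)}$, already on $k$ texts. This matches Theorem~\ref{mds} up to the factor $\log\log\log k$.

\subsection{Technical contributions}
For the upper bounds we follow one text $x$ while the others are encrypted alongside it. There are three tasks:
\begin{enumerate}
\item[(1)] Show that after a few rounds most position characters of $x$ are shared with no other text.
\item[(2)] Show that two more rounds then make the image of $x$ nearly uniform, even given everything that happened to the other texts.
\item[(3)] Pass from one text to $t$ texts, and from one block of rounds to many.
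\end{enumerate}
Step (2) is a Fourier calculation. Step (3) is the coupling method of Morris, Rogaway and Stegers~\cite{MRS}, as used in~\cite{HR,LPS,CDK}.

Step (1) is where dependencies matter. Our starting point is the analysis of cuckoo hashing with simple tabulation by Aamand, Knudsen and Thorup~\cite{AKT}. They do not take a union bound over a whole obstruction. They grow an independent substructure, a lasso or a trident, as far as it will go, and then exploit that the keys that stop it are dependent on it.

We apply this idea to the star formed by $x$ and the texts it collides with. Each collision is a linear equation in the S-box entries used by $x$. A large independent set of such equations is unlikely to hold. If a maximal independent set is small, then many rows of $M$, each with a few entries erased, span a space of small dimension. A typical matrix has no such rows.

An MDS matrix may have such rows. In that case we show that the size up to which all sets of texts are independent grows from $s$ to $s^{3/2}$ in each round, which gives $O(\log\log k)$ rounds. For the lower bound we build an MDS matrix in which dependencies really do survive. It is a sum of layers of decreasing rank, in the spirit of Valiant's matrices from superconcentrators~\cite{Val}. The layers are wired according to inclusions between subspaces of $\F_2^d$.

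\subsection{Alternatives}
With public S-boxes, Cogliati et al.~\cite{CDK} proved that three rounds with linear mixing are secure up to the birthday bound. They also showed that $2r$ rounds approach $2^{rb/(r+1)}$ queries if the mixing is keyed and non-linear. Gao et al.~\cite{Gao} reached $2^{2b/3}$ queries with four linear rounds. These bounds do not improve as $k$ grows, whereas Theorem~\ref{public} has $k$ in the exponent. On the other hand, those papers reuse an S-box across positions and we do not, so the models are different.

If one only wants a highly independent function and is free to choose the design, there are tabulation schemes made for the purpose, such as double and recursive tabulation~\cite{Tho,CPT}. Tornado tabulation~\cite{Ber} gives full randomness on a fixed set of keys with high probability. Our interest is in the network as it stands. The results are asymptotic: our constants are far too large to say anything about 8-bit S-boxes.

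\subsection{Structure of the paper}
Section~\ref{prel} contains the definitions and three lemmas that are proved in the appendices. Section~\ref{fresh} carries out step (1), first for typical matrices and then for all MDS matrices. Section~\ref{slow} proves Theorem~\ref{lower}. Step (2) is in Appendix~\ref{mixapp}, and Appendix~\ref{matapp} shows that most matrices meet our condition. Appendix~\ref{finish} assembles the upper bounds, Appendix~\ref{open} lists open problems, and Appendix~\ref{ampapp} contains step (3).

\section{Preliminaries}\label{prel}
We write $\|\cdot\|$ for total variation distance, $u$ for the uniform distribution on $\F^k$, and $M_{J,I}$ for the submatrix of $M$ with rows $J$ and columns $I$. The letter $g$ denotes an integer with $0\le g\le k/12$, and $z=g+1$. Since $k\ge2$, we have $z\le k/2$ and $k\ge7g+2$.

\begin{definition}\label{robust}
An invertible matrix $M$ is \textbf{$g$-robust} if the following hold.
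\begin{itemize}
\item[(a)] Every $a\times a'$ submatrix with $|a-a'|\ge g$ has rank $\min\{a,a'\}$.
\item[(b)] If we take any $2g+1$ rows and replace at most $5g$ entries in each by zero, the resulting matrix has rank at least $z$.
\end{itemize}
\end{definition}

An MDS matrix satisfies (a) for every $g$, and it is $0$-robust.

\begin{lemma}\label{random}
Let $g=\lfloor k/12\rfloor$. If $N\ge2^{48}$, a uniformly random invertible matrix fails to be $g$-robust with probability at most $6N^{-z/2}$. If $b>k^3$ and $\F=\F_2(\alpha)$, the matrix $M_{ji}=\alpha^{ij}$ is $g$-robust.
\end{lemma}

To cover public S-boxes, we fix for each S-box a partial permutation $Q_{\rho,i}$ with at most $q$ points, and let $S_{\rho,i}$ be a uniformly random extension of it. Secret S-boxes are the case $q=0$. We put
\[
\mu=(t+q)/N
\]
and assume that $\mu\le1/2$, since otherwise our upper bounds are trivial. We write $y^\rho$ for the state of the text $y$ as it enters round $\rho$. Distinct texts have distinct states.

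Let $X$ be a set of at most $t$ texts and let $x\in X$. The \textbf{record} $T$ consists of the round keys and all S-box entries used by the texts of $X\setminus\{x\}$. Given $T$, the S-boxes are independent uniform extensions of partial permutations with at most $\mu N$ points each. Let $K_T(x)$ be the conditional distribution, given $T$, of the state of $x$ after the rounds under consideration.

\begin{definition}
We say that $R$ rounds have \textbf{error} $\delta$ if $\E\|K_T(x)-u\|\le\delta$ for all choices of $Q$, $X$ and $x$.
\end{definition}

\begin{lemma}\label{amp}
Suppose that $R$ rounds have error $\delta$. Then for every $Q$, the images of any $t$ distinct texts after $r$ rounds are within distance $t(2\delta)^{\lfloor r/R\rfloor}$ of a uniformly random tuple of distinct texts.
\end{lemma}

Position $i$ is \textbf{exposed} in round $\rho$ if $x^\rho_i+\kappa_{\rho,i}$ lies in the domain of $Q_{\rho,i}$. It is \textbf{stale} if it is exposed or if $x^\rho_i=y^\rho_i$ for some $y\in X\setminus\{x\}$. Otherwise it is \textbf{fresh}. The next lemma is step (2).

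\begin{lemma}\label{mix}
Let $M$ satisfy (a). Condition on $T$ and on all S-boxes of the rounds before $\rho$. If at most $3g$ positions are stale in round $\rho$, then $x^{\rho+2}$ is within distance $6^k\mu^z$ of uniform.
\end{lemma}

\section{Fresh characters and generalisations}\label{fresh}
Fix $Q$, $X$ and $x$ as above. We begin with robust matrices, for which the argument is shortest.

\begin{theorem}\label{freshthm}
If $M$ is $g$-robust, then with probability at least $1-5\cdot3^k\mu^z$ at most $3g$ positions are stale in round $3$.
\end{theorem}

\begin{proof}
Given the earlier rounds, the round key exposes the positions independently, each with probability at most $\mu$. So in any one round, more than $g$ positions are exposed with probability at most $2^k\mu^z$.

A \textbf{collision} after round $\rho$ is a pair $(y,j)$ with $y\in X\setminus\{x\}$ and $y_j^{\rho+1}=x_j^{\rho+1}$. The \textbf{row} of a pair $(y,j)$ is row $j$ of $M$, with zeros put at the positions that are exposed in round $\rho$ and at the positions where $y^\rho$ agrees with $x^\rho$. A set of collisions is \textbf{independent} if their positions $j$ are distinct and their rows are linearly independent.

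\paragraph*{Independent collisions:}
We claim that there are $z$ independent collisions after round $\rho$ with probability at most $2^k(2\mu)^z$. Condition on the earlier rounds and on $\kappa_\rho$. Condition also on all entries of the round-$\rho$ S-boxes that are used by other texts and not by $x$. For the positions $i$ that are not exposed, the values $\xi_i=S_{\rho,i}(x_i^\rho+\kappa_{\rho,i})$ are then independent, and each is uniform on a set of at least $N/2$ words. The pair $(y,j)$ is a collision exactly when
\[
\sum_{i:\,y^\rho_i\ne x^\rho_i}M_{ji}\big(S_{\rho,i}(x_i^\rho+\kappa_{\rho,i})-S_{\rho,i}(y_i^\rho+\kappa_{\rho,i})\big)=0.
\]
This is an affine equation in the $\xi_i$, and its coefficient vector is the row of $(y,j)$. If $z$ such equations are independent, they determine $z$ of the unknowns from the others. So they hold with probability at most $(2/N)^z$. There are at most $\binom kz t^z$ ways to choose the pairs, and the claim follows.

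Hence, except with probability $3\cdot2^k\mu^z+2\cdot2^k(2\mu)^z\le5\cdot3^k\mu^z$, at most $g$ positions are exposed in each of rounds $1,2,3$, and there are no $z$ independent collisions after round $1$ or after round $2$. We assume this from now on.

\paragraph*{The first round:}
Fix $y\ne x$. Let $D\ne\emptyset$ be the set of positions where $y^1$ differs from $x^1$, and let $J$ be the set of positions where $y^2$ agrees with $x^2$. We show that $|J|\le4g$.

If $|D|\ge3g+1$, then $D$ contains $2g+1$ positions that are not exposed. By (a), any $z$ rows of $M$ are independent on these columns, so $|J|\le g$. If $|D|\le3g$, the S-box outputs of $x$ and $y$ differ by a non-zero vector supported on $D$, and this vector lies in the kernel of $M_{J,D}$. By (a), $|J|<|D|+g\le4g$.

\paragraph*{The second round:}
By the above, the row of a collision after round $2$ is a row of $M$ with at most $4g+g$ entries replaced by zero. Suppose that there are collisions at $2g+1$ different positions, and choose one for each. By (b), a maximal independent subset of them has at least $z$ members, contrary to our assumption. So collisions occur at no more than $2g$ positions. At most $g$ further positions are exposed in round $3$.
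\end{proof}

\subsection{Proving freshness for all MDS matrices}
Without (b), the equations of a star may have small rank. We then also use the S-box entries of the other texts, and for this we need small sets of texts to be independent.

\begin{theorem}\label{freshmds}
There are absolute constants $k_0$ and $C_0$ such that the following holds. Let $k\ge k_0$, $q=0$ and $g=\lfloor k/12\rfloor$, and let $M$ be MDS. There is a round $\rho=O(\log\log k)$, depending only on $k$, in which at most $g$ positions are stale with probability at least $1-(C_0\mu)^{k/192}$.
\end{theorem}

We may assume that $1044\mu\le1$. We will reveal the S-box entries of a round one text at a time, and use the following consequence of the MDS property.
\begin{itemize}
\item[$(*)$] If a text has at least $j$ position characters that occur in no text revealed before it, then any $j$ words of its next state take prescribed values with probability at most $(2/N)^j$.
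\end{itemize}
Indeed, $j$ of its S-box outputs are independent and uniform on sets of at least $N/2$ words, and the corresponding $j\times j$ submatrix is invertible.

\begin{definition}
The number of \textbf{repeats} of $Y\subseteq X$ in round $\rho$ is $k|Y|$ minus the number of distinct position characters of the states $y^\rho$, $y\in Y$. Round $\rho$ is \textbf{$s$-sparse} if every $Y\subseteq X$ with $|Y|\le s$ has at most $k|Y|/8$ repeats.
\end{definition}

For any order of $Y$, the number of repeats equals the number of pairs $(y,j)$ such that an earlier text agrees with $y$ at position $j$. Suppose that the round is $s$-sparse and $|Y|\le s$. A position character that occurs $h\ge2$ times contributes $h-1\ge h/2$ repeats, so some $y\in Y$ shares at most $k/4$ position characters with the rest of $Y$. Put this text last and continue with the rest. We get an order of $Y$ in which each text shares at most $k/4$ position characters with its predecessors. We call this a \textbf{peeling order}.

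\begin{lemma}\label{start}
For $k>16$, round $2$ is $4$-sparse with probability at least $1-2^k(2\mu)^{k/16}$.
\end{lemma}
\begin{proof}
Let $j=\lceil k/16\rceil\ge2$. Two texts that differ in fewer than $j$ positions cannot agree in $j$ positions after one round, since $M$ is MDS. For any other pair, $(*)$ shows that they agree in $j$ given positions with probability at most $(2/N)^j$. So except with probability $t^22^k(2/N)^j\le2^k(2\mu)^j$, any two states in round $2$ agree in at most $k/16$ positions. A set $Y$ with $|Y|\le4$ then has at most $\binom{|Y|}2k/16\le k|Y|/8$ repeats.
\end{proof}

\begin{lemma}\label{grow}
Let $k$ be sufficiently large, let $4\le s\le k$, and put $s'=\min\{\lfloor s^{3/2}\rfloor,k\}$. Fix the states in round $\rho$, and suppose that this round is $s$-sparse. Then round $\rho+1$ is $s'$-sparse with probability at least $1-k(1044\mu)^{k/192}$.
\end{lemma}
\begin{proof}
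Suppose that a set $Y'$ of $n\le s'$ texts has more than $kn/8$ repeats in round $\rho+1$. Then $2\le n\le t$. Put $m=\min\{n,s\}$, so that $n\le m^{3/2}$ and $m\le k$.

We first pass to a subset that is small enough to be independent in round $\rho$. At each position, split the texts of $Y'$ with a common word into as many disjoint pairs as possible. This gives at least $kn/16$ pairs in total. A random $m$-subset of $Y'$ contains a given pair with probability $\frac{m(m-1)}{n(n-1)}\ge\frac{m^2}{2n^2}$. So some $m$-subset $Y$ has at least $km^2/(32n)$ repeats in round $\rho+1$.

Give $Y$ a peeling order for round $\rho$, and count the repeats of round $\rho+1$ in this order. If we keep at most $\lfloor k/2\rfloor$ repeats for each text, we keep at least a third of them. So there are
\[
w=\left\lceil\frac{km^2}{96n}\right\rceil\ge\frac{k\sqrt m}{96}\ge\frac{m\sqrt k}{96}
\]
pairs $(y,j)$, at most $k/2$ for each $y$, such that $y^{\rho+1}_j$ equals the $j$th word of a predecessor of $y$.

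Now fix $n$, $Y$ and the $w$ pairs, and reveal the texts in peeling order. Each has at least $3k/4$ new position characters, so by $(*)$ the $w$ events all hold with probability at most $(2m/N)^w$. Put $\nu=522n/N\le1/2$. For fixed $n$, a union bound gives probability at most
\[
\binom tm\binom{mk}w\left(\frac{2m}N\right)^w
\le\left(\frac{eN}m\right)^m\left(\frac{2em^2k}{wN}\right)^w
\le\left(\frac{1419\sqrt k}{\nu}\right)^m\nu^w ,
\]
where we used $n/m\le\sqrt k$. For large $k$ we have $\sqrt k/96\ge2\log(1419\sqrt k)$. Then $m\le w/2$ and $(1419\sqrt k)^m\le2^{w/2}$, so the bound is at most $(2\nu)^{w/2}\le(1044\mu)^{k/192}$. There are at most $k$ values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freshmds}]
We have $\lfloor s^{3/2}\rfloor\ge s^{4/3}$ for $s\ge4$. By Lemmas~\ref{start} and~\ref{grow}, there is a $\rho=O(\log\log k)$ such that round $\rho$ is $k$-sparse, except with probability $2^k(2\mu)^{k/16}+\rho k(1044\mu)^{k/192}$. Fix such states.

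Choose $z$ positions, and for each of them a text other than $x$. This can be done in at most $2^kt^z$ ways. Reveal $x$ first, and then the chosen texts in peeling order. Each chosen text shares at most $k/4$ position characters with $x$, by sparsity of pairs, and at most $k/4$ with the earlier chosen texts. It therefore has at least $k/2\ge z$ new ones. By $(*)$, the probability that all chosen texts collide with $x$ at their positions is at most $(2/N)^z$.

So more than $g$ positions are stale in round $\rho+1$ with probability at most $2^k(2\mu)^z$. The sum of our failure probabilities is at most $(C_0\mu)^{k/192}$ for a suitable constant $C_0$.
\end{proof}

\section{A slow MDS matrix}\label{slow}
In this section we prove Theorem~\ref{lower}, so $q=0$. We first reduce the problem to linear algebra, using the notion of a layout from~\cite{LPTV}.

Let $X$ be a set of $t$ labels. A \textbf{layout} $P$ is a tuple of $k$ partitions of $X$. Let $\cF(P)$ be the vector space of maps $\varphi:X\to\F^k$ such that $\varphi_i$ is constant on the classes of $P_i$ for every $i$. We say that $\varphi$ has layout \textbf{exactly} $P$ if, in addition, each $\varphi_i$ takes different values on different classes. For layouts $P^1,\dots,P^{r+1}$, put
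\[
\Lambda_\rho=\{\varphi\in\cF(P^\rho):M\varphi\in\cF(P^{\rho+1})\}.
\]
The \textbf{cost} of the sequence is the sum over $\rho\le r$ of the codimension of $\Lambda_\rho$ in $\cF(P^\rho)$.

\begin{lemma}\label{layout}
Let $N\ge2kt^2$, and let $P^1,\dots,P^{r+1}$ have cost at most $\theta$. Suppose that any two labels are separated by more than $\theta$ of the partitions in $P^1$. Then there are $t$ distinct texts, indexed by $X$, whose images after $r$ rounds lie in $\cF(P^{r+1})$ with probability at least $2^{-r}N^{-\theta}$.
\end{lemma}
\begin{proof}
The S-boxes are injective, so we must first get rid of equalities that are forced by the linear conditions. We apply the following two operations for as long as possible.
\begin{itemize}
\item If all $\varphi\in\Lambda_\rho$ have $\varphi_i$ equal on two classes of $P^\rho_i$, merge these classes. This leaves $\Lambda_\rho$ unchanged and lowers its codimension by one. If $\rho>1$, it raises the codimension of $\Lambda_{\rho-1}$ by at most one.
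\item If all $\varphi\in\Lambda_\rho$ have $(M\varphi)_j$ equal on two classes of $P^{\rho+1}_j$, merge these classes. This leaves $\Lambda_\rho$ unchanged. If $\rho<r$, it intersects $\Lambda_{\rho+1}$ and its ambient space with the same hyperplane, which does not raise the codimension.
\end{itemize}
The cost plus the number of merges made in $P^1$ never increases. So the final sequence has cost at most $\theta$, and its first layout still separates any two labels. Merging only shrinks $\cF(P^{r+1})$, so it suffices to treat the final sequence.

Now each of the at most $kt^2$ equalities above holds on only a $1/N$ fraction of $\Lambda_\rho$. Hence, for at least half of the $\varphi\in\Lambda_\rho$, the map $\varphi$ has layout exactly $P^\rho$ and $M\varphi$ has layout exactly $P^{\rho+1}$. A layer of S-boxes sends a tuple with layout exactly $P^\rho$ to a uniformly random such tuple. So the next state has layout exactly $P^{\rho+1}$ with probability at least $|\Lambda_\rho|/(2|\cF(P^\rho)|)$. Start from any texts with layout exactly $P^1$ and multiply these bounds.
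\end{proof}

We also need that inclusion of subspaces is an expanding relation.

\begin{lemma}\label{grass}
Let $s_\sigma<s'_\sigma\le d$ be dimensions, indexed by $\sigma$ in a finite set, and put $p=\sum_\sigma2^{2s_\sigma-s'_\sigma}$. Consider tuples $(V_\sigma)$ and $(W_\sigma)$ of subspaces of $\F_2^d$, with $\dim V_\sigma=s_\sigma$ and $\dim W_\sigma=s'_\sigma$. Write $V\subseteq W$ if $V_\sigma\subseteq W_\sigma$ for all $\sigma$. Let $\mathcal A$ be a set of tuples $V$ of density $\alpha$, and let $\mathcal B$ be a set of tuples $W$ of density $\beta$. If no $V\in\mathcal A$ and $W\in\mathcal B$ satisfy $V\subseteq W$, then $\alpha\beta\le p$.
\end{lemma}
\begin{proof}
Choose $W$ uniformly, and then $V,V'\subseteq W$ independently and uniformly. By symmetry, $V$ is uniform. Given $V$, the subspace $V'_\sigma$ meets $V_\sigma$ non-trivially with probability at most $(2^{s_\sigma}-1)^2/(2^{s'_\sigma}-1)\le2^{2s_\sigma-s'_\sigma}$. The same bound holds for a uniformly random subspace of dimension $s_\sigma$. Conditioned on a trivial intersection, the two distributions coincide, again by symmetry. So given $V$, the tuple $V'$ is within distance $p$ of uniform.

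Let $f(W)$ be the fraction of the tuples $V\subseteq W$ that lie in $\mathcal A$. Then $\E f=\alpha$ and $\E f^2\le\alpha(\alpha+p)$. Since $f$ vanishes on $\mathcal B$, Chebyshev's inequality gives $\beta\le p/\alpha$ when $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose a multiple $\ell\ge64$ of $4$, with $\ell=O(r\log r)$, such that $d=2\ell^{2r+1}$ satisfies $\ell\ge8\log(d+1)$. In particular $\ell\ge16r$. Put
\[
a_\rho=\ell^{2\rho-1},\qquad f_\rho=\ell^{2\rho},\qquad\gamma_0=1,\qquad\gamma_\rho=2^{-f_\rho/4}\quad(\rho\ge1).
\]
Note that $a_{r+1}=d/2$. The labels are the elements of $X=\F_2^d$, so $t=2^d$.

\paragraph*{The graph:}
Each position $i$ gets a \textbf{type} $(V_1(i),\dots,V_{r+1}(i))$, which is a tuple of subspaces of $\F_2^d$ with $\dim V_\rho(i)=a_\rho$. All types occur equally often. We also create auxiliary \textbf{nodes} on levels $1,\dots,r+1$. Level $\rho$ has $2\gamma_{\rho-1}k$ nodes. A node $\omega$ on this level has a type $(W_\rho(\omega),\dots,W_r(\omega))$ with $\dim W_\sigma(\omega)=f_\sigma$, and again all types occur equally often. On level $r+1$ the type is empty.

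All this is possible if we let $k$ be $1/\gamma_r$ times the number of position types times the number of level-$1$ types. Then $2^d\le k\le2^{d+(2r+1)d^2}$, so $t\le k$ and $\log\log k=O(r\log r)$.

Let $\omega$ be a node on level $\rho$. Join column $i$ to $\omega$ if $V_\sigma(i)\subseteq W_\sigma(\omega)$ for all $\rho\le\sigma\le r$. Join row $j$ to $\omega$ if $W_\sigma(\omega)\subseteq V_{\sigma+1}(j)$ for all $\rho\le\sigma\le r$. Nodes on level $r+1$ are joined to all rows and columns.

Let $\rho\le r$. We claim that any set of at least $\gamma_\rho k$ columns, or of at least $\gamma_\rho k$ rows, is joined to at least three quarters of the nodes on level $\rho$. Apply Lemma~\ref{grass} to the relevant parts of the types that occur in the set, and to the types of the nodes that are not joined to it. The former have density at least $\gamma_\rho$. For columns as well as rows we have $p\le\sum_{\sigma\ge\rho}2^{-f_\sigma/2}\le2\gamma_\rho^2$. So the latter have density at most $2\gamma_\rho\le1/4$.

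\paragraph*{The matrix:}
Let $M=AB$. Here $B$ is indexed by nodes and columns, $A$ is indexed by rows and nodes, and both are zero outside the edges of the graph. We show that the remaining entries can be chosen so that $M$ is MDS.

Let $I$ and $J$ be sets of columns and rows of the same size. We match $I$ to $J$ greedily, by paths of length two through distinct nodes. Suppose that $m$ columns and $m$ rows are unmatched, where $\gamma_\rho k<m\le\gamma_{\rho-1}k$ and $\rho\le r$. By the claim, at least $\gamma_{\rho-1}k$ nodes on level $\rho$ are joined both to an unmatched column and to an unmatched row. Fewer than $\gamma_{\rho-1}k$ nodes of this level have been used, so we can continue. When $m\le\gamma_rk$, we finish on level $r+1$.

If we put ones on these paths and zeros elsewhere, $M_{J,I}$ becomes a permutation matrix. So $\det M_{J,I}$ is a non-zero polynomial of degree at most $2k$ in the free entries of $A$ and $B$. The product of all these determinants has degree less than $2k4^k\le8^k\le N$, so it is non-zero at some point. Fix such a point.

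\paragraph*{The layouts:}
Let $P^\rho_i$ put two labels $y,y'$ in the same class if $\langle y,v\rangle=\langle y',v\rangle$ for all $v\in V_\rho(i)$. Any two labels are separated by at least half of the partitions in $P^1$.

Let $\rho\le r$ and $\varphi\in\cF(P^\rho)$. Each $\varphi_i$ is a function of $a_\rho$ linear forms over $\F_2$. Since $\F$ has characteristic two, $\varphi_i$ is an $\F$-linear combination of the multilinear monomials of degree at most $a_\rho$ in the coordinates of $y$. There are at most $(d+1)^{a_\rho}$ such monomials, and at most $4\gamma_\rho k$ nodes on the levels above $\rho$. So we can make $(B\varphi)_\omega$ constant on $X$ for all these nodes by imposing at most
\[
4\gamma_\rho k(d+1)^{a_\rho}\le4k\,2^{-f_\rho/8}
\]
linear conditions on $\varphi$.

Now let $\omega$ be a node on a level at most $\rho$ that is joined to row $j$. Every column $i$ joined to $\omega$ satisfies $V_\rho(i)\subseteq W_\rho(\omega)\subseteq V_{\rho+1}(j)$. So $(B\varphi)_\omega$ is constant on the classes of $P^{\rho+1}_j$. The conditions above therefore imply that $M\varphi\in\cF(P^{\rho+1})$. Summing over $\rho$, the cost is at most $\theta=8k\,2^{-\ell^2/8}\le k/2^{r+1}$.

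\paragraph*{The distance:}
We have $N\ge8^k\ge2kt^2$ and $\theta<k/2$. By Lemma~\ref{layout}, there are $t$ distinct texts whose images lie in $\cF(P^{r+1})$ with probability at least $2^{-r}N^{-k/2^{r+1}}$. This is at least $2N^{-k/2^r}$, since $k\ge2^d$.

The space $\cF(P^{r+1})$ has $N^{k\sqrt t}$ elements, while there are at least $(N^k/2)^t\ge N^{kt/2}$ tuples of distinct texts. So a uniformly random such tuple lies in $\cF(P^{r+1})$ with probability at most $N^{-k}$. We conclude that $\Delta(k,r)\ge\Delta(t,r)\ge N^{-k/2^r}$.
\end{proof}

\subsection*{Summary}
Theorem~\ref{lower} is now proved, and so is step (1) of the upper bounds. A text has mostly fresh positions after two rounds if $M$ is robust, and after $O(\log\log k)$ rounds if $M$ is MDS. Steps (2) and (3) are the same in both cases and are given in the appendices.

\clearpage
\appendix
\centerline{\huge\bf Appendix}

\section{Implications of having many fresh characters}\label{mixapp}
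The first of the two rounds makes any $z$ words of the state nearly uniform. The second round rarely looks at more than $z$ words, since an S-box forgets its input unless that input is already in its partial permutation.

\begin{proof}[Proof of Lemma~\ref{mix}]
Let $U$ be the set of fresh positions, so $|U|\ge k-3g$. Let $\xi$ be the vector of S-box outputs of $x$ in round $\rho$. Its coordinates outside $U$ are fixed. Those in $U$ are independent, and each is uniform on the complement of a set of at most $\mu N$ words. Let $p$ be the distribution of $M\xi+\kappa_{\rho+1}$. We write $p_I$ and $u_I$ for the marginals of $p$ and $u$ on a set $I$ of positions.

\paragraph*{The first round:}
For $c\in\F$, put $\hat\xi_i(c)=\E(-1)^{\mathrm{Tr}(c\xi_i)}$. For $i\in U$ we have
\[
|\hat\xi_i(c)|\le\frac{\mu}{1-\mu}\le2\mu\quad\text{for }c\ne0,\qquad\sum_{c\in\F}\hat\xi_i(c)^2\le\frac1{1-\mu}\le2,
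\]
the latter by Parseval's identity. Let $|I|=z$, and let $M_I$ consist of the rows $I$ of $M$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\|p_I-u_I\|_1^2\le\sum_{a\in\F^I\setminus\{0\}}\ \prod_{i\in U}\hat\xi_i\big((aM_I)_i\big)^2.
\]
By (a), any $2g+1$ columns of $M_I$ have rank $z$. So there is a set $H\subseteq U$ of size $z$ with $M_{I,H}$ invertible, and for $a\ne0$ the vector $aM_I$ has at most $2g$ zeros. It thus has at least $k-3g-z-2g\ge z$ non-zero coordinates in $U\setminus H$, and these contribute a factor of at most $(2\mu)^{2z}$. The product over $H$ sums to at most $2^z$, since $a\mapsto aM_{I,H}$ is a bijection. Hence
\[
\|p_I-u_I\|_1\le\eta:=2^{3z/2}\mu^z.
\]
The same bound follows for all $I$ with $|I|\le z$.

\paragraph*{The second round:}
The $j$th S-box of round $\rho+1$ is a uniform extension of a partial permutation $\pi_j$, whose domain $A_j$ has at most $\mu N$ words. Let $\lambda_j$ be the uniform distribution on $\F\setminus\pi_j(A_j)$, and let $\delta_v$ be the point mass at $v$. On input $v$, the output of this S-box has distribution
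\[
\lambda_j+\mathbf 1[v\in A_j]\,(\delta_{\pi_j(v)}-\lambda_j).
\]
Let $K$ be the tensor product of these $k$ kernels. Then $uK=u$, as the S-boxes are permutations. Expanding the product, and writing $A_I=\prod_{j\in I}A_j$, we get
\[
\|pK-u\|_1=\|(p-u)K\|_1\le\sum_{I}2^{|I|}\sum_{v\in A_I}|p_I(v)-u_I(v)|,
\]
where $I$ ranges over all sets of positions. If $|I|\le z$, the inner sum is at most $\eta$. Otherwise choose $I'\subset I$ of size $z$. The inner sum is then at most $p_{I'}(A_{I'})+u_{I'}(A_{I'})\le\eta+2\mu^z$. Since $z\le k/2$, we obtain
\[
\|pK-u\|\le\tfrac12\,3^k(2^{3k/4}+2)\mu^z\le6^k\mu^z.
\]
The final multiplication by $M$ does not change the distance from $u$.
\end{proof}

\section{Bounding the probability that a matrix is not robust}\label{matapp}
\begin{proof}[Proof of Lemma~\ref{random}]
First let $M$ be uniform among all $k\times k$ matrices. Note that $k<12z$. A given $a\times a'$ submatrix with $a'-a\ge g$ has dependent rows with probability at most $\sum_{i<a}N^{i-a'}\le2N^{-z}$. The case $a-a'\ge g$ is symmetric. So (a) fails with probability at most $2\cdot4^kN^{-z}\le2(2^{24}/N)^z$.

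If (b) fails, there are $2g+1$ modified rows that all lie in the span of $g$ of them. The rows, the erased entries and the $g$ spanning rows can be chosen in at most $2^{k(2g+3)}\le8^{kz}$ ways. Each of the other $z$ modified rows is uniform on a space of dimension at least $k-5g$. It lies in the span with probability at most $N^{6g-k}\le N^{-k/2}$, independently of the others. So (b) fails with probability at most $(8/\sqrt N)^{kz}\le(64/N)^z$.

The matrix is invertible with probability at least $1/2$. Conditioned on this, the failure probability is at most $6(2^{24}/N)^z\le6N^{-z/2}$.

Now let $M_{ji}=\alpha^{ij}$ for $1\le i,j\le k$. Take a square submatrix, with rows and columns in increasing order, and erase any entries outside its diagonal. Its determinant is a polynomial in $\alpha$ over $\F_2$ of degree at most $k^3<b$. By the rearrangement inequality, the diagonal gives the only term of highest degree. So the determinant is non-zero. In particular $M$ is MDS, which proves (a), and also (b) if $g=0$.

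For $g\ge1$, take $2g+1$ rows in increasing order. For each shift $0\le h<k-2g$, pair the $a$th of these rows with column $h+a$. There are at least $10g$ shifts, and each row meets an erased entry for at most $5g$ of them. So for some shift at least $g+1$ of the paired entries are not erased. They form the diagonal of an invertible submatrix, which proves (b).
\end{proof}

\section{Completing the proofs}\label{finish}
Let $M$ be $g$-robust. Theorem~\ref{freshthm}, Lemma~\ref{mix} and the convexity of total variation distance show that four rounds have error $\delta=(5\cdot3^k+6^k)\mu^z$. As $k\ge2$,
\begin{equation}\label{four}
2\delta\le16^k\mu^{z}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $C=2^{48}$ and $g=\lfloor k/12\rfloor$. If $N<C$ the bound is trivial. Otherwise Lemma~\ref{random} shows that both $M$ and $M^{-1}$ are $g$-robust, except for a fraction $12N^{-z/2}\le N^{-k/48}$ of the invertible matrices. By~\eqref{four} we have $2\delta\le(C\mu)^{k/12}$, and we apply Lemma~\ref{amp} with $q=0$.
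\end{proof}

\begin{proof}[Proof of Theorem~\ref{public}]
We use the standard composition of two halves~\cite{MPR,LPS} and Patarin's comparison of transcripts~\cite{Pat}. Let $M$ and $M^{-1}$ be as in the previous proof. We may assume that the adversary is deterministic and makes exactly $t$ non-redundant queries to the permutation. A transcript then consists of partial permutations $Q$, a tuple $\mathbf x$ of $t$ distinct texts, and the tuple $\mathbf y$ of their images. The event that the S-boxes extend $Q$ has the same probability in both experiments, so we condition on it.

Write the network as $E_2\circ E_1$, where $E_1$ consists of the first $\lfloor r/2\rfloor$ rounds. The two parts are independent. Apart from fixed linear maps at its two ends, $E_2^{-1}$ is a network with matrix $M^{-1}$, inverted S-boxes and independent uniform round keys. By~\eqref{four} and Lemma~\ref{amp}, the distributions $p$ of $E_1(\mathbf x)$ and $p'$ of $E_2^{-1}(\mathbf y)$ are both within
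\[
\epsilon=t(C\mu)^{\frac k{12}\lfloor r/8\rfloor}
\]
of the uniform distribution on tuples of distinct texts. Let $\tau$ be the probability of one tuple under that distribution. Write $\min\{p(\mathbf w),\tau\}=\tau(1-\beta_{\mathbf w})$ and $\min\{p'(\mathbf w),\tau\}=\tau(1-\beta'_{\mathbf w})$, so that $\sum\tau\beta_{\mathbf w}$ and $\sum\tau\beta'_{\mathbf w}$ are at most $\epsilon$. The network maps $\mathbf x$ to $\mathbf y$ with probability
\[
\sum_{\mathbf w}p(\mathbf w)p'(\mathbf w)\ge\tau^2\sum_{\mathbf w}(1-\beta_{\mathbf w}-\beta'_{\mathbf w})\ge(1-2\epsilon)\tau.
\]
A random permutation does so with probability $\tau$. So every transcript is at least $1-2\epsilon$ times as likely with the network as with a random permutation, and the advantage is at most $2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mds}]
Let $q=0$. We may assume that $C'\mu\le1$. If $k\ge k_0$, put $g=\lfloor k/12\rfloor$. By Theorem~\ref{freshmds} and Lemma~\ref{mix}, some $R=O(\log\log k)$ rounds have error $\delta=(C_0\mu)^{k/192}+6^k\mu^z$. For a large enough constant $C'$ we have $2\delta\le(C'\mu)^{k/192}$.

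If $k<k_0$, we use that $M$ is $0$-robust and take $R=4$. By~\eqref{four}, $2\delta\le16^{k_0}\mu\le(C'\mu)^{k/k_0}$, provided that $C'\ge16^{k_0}$. In both cases Lemma~\ref{amp} gives the theorem, with $c=\min\{1/192,1/k_0\}$.
\end{proof}

\section{Open problems}\label{open}
\textbf{The worst MDS matrix:} Theorems~\ref{mds} and~\ref{lower} differ by a factor $\log\log\log k$. Which of them is tight? Our slow matrix also needs long words, $b\ge3k$. Are there slow MDS matrices with $b=O(\log k)$?

\textbf{Explicit matrices:} Our explicit robust matrix requires $b>k^3$. We do not know whether the usual Cauchy matrices over small fields give a constant number of rounds.

\textbf{A single S-box:} Our proofs use that the S-boxes of different positions and rounds are independent. Does Theorem~\ref{public} hold, with other constants, when one public S-box is used everywhere?

\section{From one text to many}\label{ampapp}
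For completeness we give the coupling argument, in the form in which we use it.

\begin{proof}[Proof of Lemma~\ref{amp}]
Group the rounds into $n=\lfloor r/R\rfloor$ blocks of $R$ rounds. The remaining rounds and the last key apply an independent permutation. This cannot increase the distance, so we ignore them.

Fix distinct texts $x_1,\dots,x_m$ with $m<t$, and let $T$ be their record in the first $j$ blocks. We claim that any two texts $x,\tilde x\notin\{x_1,\dots,x_m\}$ satisfy
\[
\E\|K_T(x)-K_T(\tilde x)\|\le(2\delta)^j.
\]
This is trivial for $j=0$. For the induction step, let $T'$ be the record in the next block. Given $T$, write $K_T(x)-K_T(\tilde x)=D\cdot(\nu-\tilde\nu)$, where $D=\|K_T(x)-K_T(\tilde x)\|$ and $\nu,\tilde\nu$ are probability distributions. We may take both to avoid the current states of $x_1,\dots,x_m$. Given $T$, the record $T'$ is independent of the first $j$ blocks. So after $j+1$ blocks the distance is at most
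\[
D\cdot\E_{y\sim\nu,\,\tilde y\sim\tilde\nu}\|K_{T'}(y)-K_{T'}(\tilde y)\|.
\]
By the triangle inequality through $u$, its expectation over $T'$ is at most $2\delta D$. This proves the claim.

Take $j=n$, and average over a uniformly random $\tilde x\notin\{x_1,\dots,x_m\}$. Given $T$, the image of $\tilde x$ is uniform on the texts that are not images of $x_1,\dots,x_m$. So $K_T(x)$ is at expected distance at most $(2\delta)^n$ from this distribution. By convexity, the same holds if we condition only on the images of $x_1,\dots,x_m$. Adding one text to the tuple therefore increases its distance from a uniformly random tuple of distinct texts by at most $(2\delta)^n$. Summing over $m=0,\dots,t-1$ proves the lemma.
\end{proof}

\end{document}
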